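\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sdag}{s^{\dagger}}
\newcommand{\gbar}{\bar{g}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\Ext}{{\textstyle\bigwedge}}

\begin{document}

\title[Kroneckers are slices of stable Spechts]
{Kronecker products are slices of stable Specht polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05E10; Secondary 05E05, 17B01, 20C30, 68Q17}
\keywords{Stable Specht polynomials, Kronecker coefficients, Thrall's problem,
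plethysm}

\begin{abstract}
Assaf and Speyer proved that stable Specht polynomials are alternating sums of
Schur functions, and suggested that a combinatorial description of these
polynomials could lead to a rule for stable Kronecker coefficients. We prove
that any rule for their Schur coefficients is already such a rule. Every
Kronecker product of two Schur functions, ordinary or stable, appears
coefficient by coefficient in the Schur expansion of one explicit stable Specht
polynomial of polynomially bounded degree. The multiplicities in Thrall's
problem on higher Lie modules appear as well. Even in one variable, it is
NP-hard to decide whether a given monomial occurs in a stable Specht polynomial.
\end{abstract}

\maketitle

\section{Overview of main results}

This paper compares three decomposition problems: writing a Specht module in
terms of restricted Schur modules, decomposing a tensor product of Specht
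modules, and decomposing a higher Lie module. We show that the first contains
the other two.

We work over $\CC$. For a partition $\lambda$, we write $|\lambda|$,
$\ell(\lambda)$ and $\lambda^T$ for its size, length and transpose,
$\SS_\lambda$ for the Schur functor, and $s_\lambda$ for the Schur function.
Partitions are padded with zeros when needed and are added part by part, and
$(m^r)$ has $r$ parts equal to $m$. We put
$\nu^{(t)}=(t-|\nu|,\nu_1,\nu_2,\ldots)$.

The \newword{stable Specht polynomial} $\sdag_\nu$ is the symmetric function
whose value at the eigenvalues of a permutation matrix $\sigma\in\Sym_t$ is the
irreducible character value $\chi_{\nu^{(t)}}(\sigma)$, for all large $t$. These
functions were found independently by Orellana and Zabrocki \cite{OZ} and by
Assaf and Speyer \cite{AS}. Write
\[ \sdag_\nu=\sum_\lambda b_\lambda^\nu\, s_\lambda . \]
The matrix $[b_\lambda^\nu]$ is inverse to the matrix of stable multiplicities
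for restriction from $\GL_t$ to $\Sym_t$. The main theorem of \cite{AS} is that
$(-1)^{|\nu|-|\lambda|}b_\lambda^\nu\geq0$.

For partitions $\alpha,\beta,\gamma$ of the same size, the \newword{Kronecker
coefficient} $g_{\alpha,\beta,\gamma}$ is the multiplicity of $\chi_\gamma$ in
$\chi_\alpha\chi_\beta$. Our main result identifies it with a single
$b_\lambda^\nu$.

\begin{theorem}\label{thm:kron}
Let $\alpha,\beta$ be partitions of $n$. Let $p\geq\ell(\alpha)$,
$q\geq\ell(\beta)$ and $r$ be positive integers for which
\[
\kappa=(pr+\alpha_1,\ldots,pr+\alpha_p,\ r+\beta_1,\ldots,r+\beta_q)
\]
is weakly decreasing. Put $\nu=\kappa^T$ and $m=\binom{p+1}{2}+q$. Then for
every partition $\gamma$ of $n$ with $\gamma_1\leq r$, we have
\[
g_{\alpha,\beta,\gamma}=(-1)^{\,n+r\binom p2}\ b^{\nu}_{(m^r)+\gamma^T}.
\]
\end{theorem}

For $n\geq1$, the hypotheses hold with $p=\max(2,\ell(\alpha))$, $q=\ell(\beta)$
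and $r=n$. With this choice every $\gamma$ is allowed, $\nu$ does not depend on
$\gamma$, and $|\nu|=O(n^3)$. Thus the whole product $\chi_\alpha\chi_\beta$ can
be read from the one polynomial $\sdag_\nu$.

\subsection{Plethystic formulas}

Let $\Lie(V)=\bigoplus_{k\geq1}\Lie_k(V)$ be the free Lie algebra on $V$. The
character of $\Lie_k$ is the \newword{Lyndon symmetric function}
\[ L_k=\frac1k\sum_{d\mid k}\mu(d)\,p_d^{k/d}, \]
and we put $L=L_1+L_2+\cdots$. See \cite{Mac} for plethysm and \cite{Reu} for
free Lie algebras.

Theorem~\ref{thm:kron} is one member of a family of identities. To state them,
fix positive integers
\[
w_1<\cdots<w_u,\qquad t_1>\cdots>t_v,\qquad p_1,\ldots,p_u,\qquad r_1,\ldots,r_v .
\]
Let $V=V_1\oplus\cdots\oplus V_u$ with $\dim V_i=p_i$. For
$\dd=(d_1,\ldots,d_u)$, let $\Lie_\dd$ be the part of $\Lie(V)$ of degree $d_i$
in each $V_i$, and write $\dd\cdot\ww=\sum_i d_iw_i$. Let $\mathcal L_t$ be the
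character of $\bigoplus_{\dd\cdot\ww=t}\Lie_\dd$. It is a polynomial in
alphabets $X_1,\ldots,X_u$, where $X_i$ has $p_i$ letters. Define
\begin{equation}\label{e:AB}
A_i=\frac1{p_i}\sum_{j=1}^v r_j\sum_{\dd\cdot\ww<t_j}d_i\dim\Lie_\dd,
\qquad
B_j=\sum_{\dd\cdot\ww<t_j}\dim\Lie_\dd .
\end{equation}
These are integers, by Lemma~\ref{lem:det} below.

\begin{theorem}\label{thm:slice}
Let $\alpha(1),\ldots,\alpha(u)$ and $\gamma(1),\ldots,\gamma(v)$ be partitions
with $\ell(\alpha(i))\leq p_i$, $\gamma(j)_1\leq r_j$ and
\begin{equation}\label{e:balance}
\sum_i w_i\,|\alpha(i)|=\sum_j t_j\,|\gamma(j)| .
\end{equation}
Let $C$ be the coefficient of $\prod_i s_{\alpha(i)}(X_i)$ in the Schur
expansion of $\prod_j s_{\gamma(j)}[\mathcal L_{t_j}]$. Form the sequences
\begin{align*}
\kappa&=\bigl((A_1^{p_1})+\alpha(1),\ \ldots,\ (A_u^{p_u})+\alpha(u)\bigr),\\
\lambda&=\bigl((B_1^{r_1})+\gamma(1)^T,\ \ldots,\ (B_v^{r_v})+\gamma(v)^T\bigr)
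\end{align*}
by concatenation. If both are weakly decreasing, then
$C=|b_\lambda^{\kappa^T}|$. Otherwise $C=0$.
\end{theorem}

For a partition $\rho$ with $m_k$ parts equal to $k$, the \newword{higher Lie
character} is $L_\rho=\prod_k h_{m_k}[L_k]$. Thrall's problem \cite{Thr} asks
for its Schur coefficients; see \cite{HJKY} for recent progress.

\begin{theorem}\label{thm:thrall}
Every Schur coefficient of a product $\prod_k s_{\gamma(k)}[L_k]$, and in
particular of a higher Lie character, equals $|b_\lambda^\nu|$ for explicit
$\lambda$ and $\nu$. When the degrees $k$ that occur are bounded, $|\lambda|$
and $|\nu|$ are polynomially bounded in the degree of the product.
\end{theorem}

\subsection{Stable Kronecker coefficients}

The structure constants in
$\sdag_\alpha\sdag_\beta=\sum_\gamma\gbar_{\alpha,\beta,\gamma}\sdag_\gamma$ are
the \newword{stable Kronecker coefficients}. This is the reason that Assaf and
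Speyer asked for a combinatorial description of $\sdag_\nu$. Even with such a
description in hand, one would expect to have to multiply two alternating sums
and change basis. Theorem~\ref{thm:kron} shows that neither step is needed.

\begin{corollary}\label{cor:stable}
For any partitions $\alpha,\beta$, there is a partition $\nu$ of size polynomial
in $|\alpha|+|\beta|$ such that every nonzero coefficient of
$\sdag_\alpha\sdag_\beta$ in the stable Specht basis is, up to one common sign,
an explicitly located Schur coefficient of $\sdag_\nu$.
\end{corollary}

One might hope for less, namely a tableau formula for the monomials of
$\sdag_\nu$, like the one for $s_\nu$. Vanishing of Kostka numbers is decided by
dominance order, but no such test should be expected here. In complexity
statements, partitions and exponents are written in unary.

\begin{theorem}\label{thm:mono}
Consider the polynomials $\sdag_\nu(x)=\sdag_\nu(x,0,0,\ldots)$ in one variable.
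\begin{enumerate}
\item For odd $k$, every Schur coefficient of $h_m[L_k]$ is, up to sign, a
coefficient of some $\sdag_\nu(x)$.
\item Given $\nu$ and $M$, it is NP-hard to decide whether $x^M$ occurs in
$\sdag_\nu(x)$.
\end{enumerate}
\end{theorem}

These results are reductions. We do not obtain a positive rule for the Kronecker
coefficients, for Thrall's problem or for the $b_\lambda^\nu$, and we prove no
reduction from general $b_\lambda^\nu$ back to Kronecker coefficients. Positive
Kronecker rules with two arbitrary shapes are known when the third is a hook
\cite{Bla} or has two rows \cite{LP}.

The closest earlier reduction is that of Ikenmeyer and Panova \cite{IP}, who
showed that every Kronecker coefficient is a stable one. Ryba \cite{Ryb}
realized the $|b_\lambda^\nu|$ as multiplicities in a resolution built from the
free Lie algebra. Our proofs use the familiar principle that multiplicities at
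extremal weights can be computed on a Levi subgroup \cite{Bri,Man}. The device
of filling all low-weight vectors in an exterior power is adapted from the
hardness proofs of Ikenmeyer, Mulmuley and Walter \cite{IMW} and of Fischer and
Ikenmeyer \cite{FI}. Here we apply it to the whole free Lie algebra, and we keep
the Levi subgroup nonabelian so that entire Kronecker products survive.

\section{The coefficients $b_\lambda^\nu$ as multiplicities}

We first gather the numbers $|b_\lambda^\nu|$ into a single representation. The
one fact that we need about them is the following.

\begin{theorem}[\cite{AS}]\label{thm:AS}
For all partitions $\lambda$ and $\nu$, we have
\[
b_\lambda^\nu=(-1)^{|\nu|-|\lambda|}\sum_{\nu/\mu\ \text{vert.\ strip}}
\langle s_{\mu^T},\,s_{\lambda^T}[L]\rangle .
\]
\end{theorem}

For finite dimensional vector spaces $V$ and $Y$, define
\[ F=\mathrm{Sym}(V)\otimes\Ext\bigl(\Lie(V)\otimes Y\bigr). \]
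The part of $F$ of any given degree in $V$ is a finite dimensional polynomial
representation of $G=\GL(V)\times\GL(Y)$.

\begin{proposition}\label{prop:F}
If $\ell(\kappa)\leq\dim V$ and $\ell(\lambda)\leq\dim Y$, then the multiplicity
of $\SS_\kappa(V)\boxtimes\SS_\lambda(Y)$ in $F$ is $|b_\lambda^{\kappa^T}|$.
\end{proposition}

\begin{proof}
The dual Cauchy identity says that
\begin{equation}\label{e:cauchy}
\Ext(W\otimes Y)\cong\bigoplus_\gamma\SS_\gamma(W)\boxtimes\SS_{\gamma^T}(Y).
\end{equation}
Taking $W=\Lie(V)$, the multiplicity in question is
\[ \langle s_\kappa,\ (1+h_1+h_2+\cdots)\,s_{\lambda^T}[L]\rangle . \]
By Pieri's rule, this is the sum of $\langle s_\eta,s_{\lambda^T}[L]\rangle$
over all $\eta$ such that $\kappa/\eta$ is a horizontal strip. Put
$\nu=\kappa^T$ and $\mu=\eta^T$, and apply Theorem~\ref{thm:AS}.
\end{proof}

\section{The lowest graded piece of $F$}

In this section, we prove Theorem~\ref{thm:slice}. Keep the notation introduced
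before its statement, and let $Y=Y_1\oplus\cdots\oplus Y_v$ with $\dim Y_j=r_j$.
Put
\[ K=\prod_i\GL(V_i)\times\prod_j\GL(Y_j)\subset G . \]
Choose bases of $V$ and $Y$ that run through the summands in order. Highest
weights for $G$ and for $K$ refer to the upper triangular matrices in these
bases.

Grade $V$ and $Y$ by placing $V_i$ in degree $w_i$ and $Y_j$ in degree $-t_j$.
This grading comes from a one-parameter subgroup in the center of $K$, so it
grades every rational representation of $G$. In particular,
$\Lie_\dd\otimes Y_j$ has degree $\dd\cdot\ww-t_j$. Write
\[ \Lie(V)\otimes Y=E_-\oplus E_0\oplus E_+ \]
according to the sign of the degree. Since all $w_i$ are positive, $E_-$ and
$E_0$ are finite dimensional. Write $\det E_-$ for the top exterior power of
$E_-$, and let $\epsilon$ be its degree.

\begin{lemma}\label{lem:det}
As a representation of $K$, we have
\[
\det E_-\cong\bigotimes_i(\det V_i)^{\otimes A_i}\otimes
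\bigotimes_j(\det Y_j)^{\otimes B_j}.
\]
\end{lemma}

\begin{proof}
A one dimensional rational representation of $K$ is a product of integer powers
of determinants. We find the exponents by looking at scalars. The scalar
$z\in\GL(V_i)$ acts on $\Lie_\dd\otimes Y_j$ by $z^{d_i}$, and this space has
dimension $r_j\dim\Lie_\dd$. So $z$ acts on $\det E_-$ by $z^{p_iA_i}$, while it
acts on $\det V_i$ by $z^{p_i}$. In the same way, the scalar $z\in\GL(Y_j)$ acts
on $\det E_-$ by $z^{r_jB_j}$ and on $\det Y_j$ by $z^{r_j}$.
\end{proof}

\begin{lemma}\label{lem:lowest}
The lowest degree occurring in $F$ is $\epsilon$, and the piece of that degree
is
\[ F_\epsilon\cong\det E_-\otimes\Ext E_0 \]
as a representation of $K$. A weight vector in $F_\epsilon$ is a highest weight
vector for $G$ if and only if it is a highest weight vector for $K$.
\end{lemma}

\begin{proof}
As a graded representation of $K$, we have
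\[ F\cong\mathrm{Sym}(V)\otimes\Ext E_-\otimes\Ext E_0\otimes\Ext E_+ . \]
The spaces $V$ and $E_+$ lie in positive degrees, so the lowest pieces of the
first and last factors are the constants. The third factor lies entirely in
degree zero. Since $E_-$ lies in negative degrees, the lowest piece of the
second factor is $\det E_-$. This proves the first claim.

The strictly upper triangular matrices in the Lie algebra of $G$ are spanned by
those in the Lie algebra of $K$, together with $\Hom(V_{i'},V_i)$ for $i<i'$ and
$\Hom(Y_{j'},Y_j)$ for $j<j'$. These last spaces have degrees $w_i-w_{i'}<0$ and
$t_{j'}-t_j<0$. They therefore annihilate $F_\epsilon$, which proves the second
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
Put $W_j=\bigoplus_{\dd\cdot\ww=t_j}\Lie_\dd$, so that
$E_0=\bigoplus_jW_j\otimes Y_j$ and $W_j$ has character $\mathcal L_{t_j}$.
Applying \eqref{e:cauchy} to each summand shows that $C$ is the multiplicity in
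$\Ext E_0$ of the irreducible representation
\[
\bigotimes_i\SS_{\alpha(i)}(V_i)\otimes\bigotimes_j\SS_{\gamma(j)^T}(Y_j)
\]
of $K$. By Lemmas~\ref{lem:det} and~\ref{lem:lowest}, it follows that $C$ is the
dimension of the space of highest weight vectors for $K$ of weight
$(\kappa,\lambda)$ in $F_\epsilon$.

A vector of weight $(\kappa,\lambda)$ has degree
\[ \epsilon+\sum_iw_i|\alpha(i)|-\sum_jt_j|\gamma(j)|, \]
and this equals $\epsilon$ by \eqref{e:balance}. So the entire
$(\kappa,\lambda)$ weight space of $F$ lies in $F_\epsilon$. By
Lemma~\ref{lem:lowest}, $C$ is therefore the dimension of the space of highest
weight vectors for $G$ of weight $(\kappa,\lambda)$ in $F$. There are no such
vectors unless $\kappa$ and $\lambda$ are weakly decreasing. When they are,
Proposition~\ref{prop:F} gives $C=|b_\lambda^{\kappa^T}|$.
\end{proof}

\section{Expansion of Kronecker products}

We now choose the grading so that the only Lie elements contributing to $E_0$
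are the brackets $[V_1,V_2]$.

\begin{proof}[Proof of Theorem~\ref{thm:kron}]
In Theorem~\ref{thm:slice}, take $u=2$, $v=1$ and
\[ (w_1,w_2)=(2,3),\qquad t_1=5,\qquad (p_1,p_2)=(p,q),\qquad r_1=r . \]
The nonzero $\dd$ with $2d_1+3d_2<5$ are $(1,0)$, $(2,0)$ and $(0,1)$. The
corresponding spaces $\Lie_\dd$ are $V_1$, $\Ext^2V_1$ and $V_2$. Hence
\[
A_1=\frac rp\left(p+2\binom p2\right)=pr,\qquad A_2=r,\qquad
B_1=p+\binom p2+q=m .
\]
The only solution of $2d_1+3d_2=5$ is $(1,1)$, and
$\Lie_{(1,1)}\cong V_1\otimes V_2$. So $\mathcal L_5=X_1X_2$, the product of the
two alphabets.

Take $\alpha(1)=\alpha$, $\alpha(2)=\beta$ and $\gamma(1)=\gamma$. Condition
\eqref{e:balance} reads $2n+3n=5n$. By \cite[I.7]{Mac}, the coefficient of
$s_\alpha(X_1)s_\beta(X_2)$ in $s_\gamma[X_1X_2]$ is $g_{\alpha,\beta,\gamma}$.
The sequence $\kappa$ of Theorem~\ref{thm:slice} is the one in
Theorem~\ref{thm:kron}, and $\lambda=(m^r)+\gamma^T$ is a partition. Therefore
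$g_{\alpha,\beta,\gamma}=|b_\lambda^\nu|$. The sign comes from
Theorem~\ref{thm:AS}, since
\[
|\nu|-|\lambda|=(p^2r+qr+2n)-(mr+n)=n+r\binom p2 .\qedhere
\]
\end{proof}

For example, take $\alpha=\beta=\gamma=(1)$ and $p=r=1$. The choices $q=1$ and
$q=2$ give $b^{(2,2)}_{(3)}=-1$ and $b^{(3,2)}_{(4)}=-1$, in agreement with the
table of Schur expansions in \cite{AS}.

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
By a theorem of Briand, Orellana and Rosas \cite{BOR}, the product
$\chi_{\alpha^{(t)}}\chi_{\beta^{(t)}}$ is stable for
$t\geq|\alpha|+|\beta|+\alpha_1+\beta_1$. That is, for such $t$, we have
$\gbar_{\alpha,\beta,\gamma}=g_{\alpha^{(t)},\beta^{(t)},\gamma^{(t)}}$ when
$\gamma^{(t)}$ is a partition, and $\gbar_{\alpha,\beta,\gamma}=0$ otherwise.
Take $t=2|\alpha|+2|\beta|+1$, and apply Theorem~\ref{thm:kron} to
$\alpha^{(t)}$ and $\beta^{(t)}$ with $p=\max(2,\ell(\alpha)+1)$,
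$q=\ell(\beta)+1$ and $r=t$. Neither $\nu$ nor the sign depends on $\gamma$.
\end{proof}

The partitions in Theorem~\ref{thm:kron} can be written down in polynomial time,
and the identity preserves the exact count. Kronecker coefficients are \#P-hard
to compute, and their positivity is NP-hard to decide \cite{IMW}. We deduce the
following.

\begin{corollary}
Computing $|b_\lambda^\nu|$ is \#P-hard, and deciding whether
$b_\lambda^\nu\neq0$ is NP-hard. If $|b_\lambda^\nu|$ is in \#P, then so are the
ordinary and the stable Kronecker coefficients.
\end{corollary}

\section{Expansion of higher Lie characters}

Next we leave $V$ in one piece and use the grading of $Y$ to separate the
degrees of the free Lie algebra. Write $l_i=\dim\Lie_i(\CC^p)$. Since $l_i$
counts Lyndon words of length $i$ on $p$ letters, we have
\begin{equation}\label{e:lyndon}
p-1\leq l_i\leq p^i/i .
\end{equation}
The lower bound comes from the words $1\cdots1a$ with $a>1$. The upper bound
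holds because the cyclic rotations of the Lyndon words are all distinct.

\begin{proposition}\label{prop:lie}
Let $k_1>\cdots>k_v$ be positive integers and let $\gamma(1),\ldots,\gamma(v)$
be nonempty partitions. Let $\alpha$ be a partition of $\sum_jk_j|\gamma(j)|$.
Choose $p\geq\ell(\alpha)$ with $p>\ell(\gamma(j))$ for all $j$, and put
\[
r_j=\gamma(j)_1,\qquad B_j=\sum_{i<k_j}l_i,\qquad
A=\frac1p\sum_jr_j\sum_{i<k_j}i\,l_i .
\]
Let $\kappa=(A^p)+\alpha$, and let $\lambda$ be the concatenation of the
sequences $(B_j^{r_j})+\gamma(j)^T$. Then $\lambda$ is a partition, and
\[
\Bigl\langle s_\alpha,\ \prod_js_{\gamma(j)}[L_{k_j}]\Bigr\rangle
=|b_\lambda^{\kappa^T}| .
\]
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:slice} with $u=1$, $w_1=1$, $p_1=p$ and $t_j=k_j$. Then
$\mathcal L_{t_j}=L_{k_j}(X_1)$, and \eqref{e:AB} gives the stated values of $A$
and $B_j$. The sequence $\kappa$ is a partition, as is each block of $\lambda$.
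The last entry of block $j$ is at least $B_j$, and the first entry of block
$j+1$ is $B_{j+1}+\ell(\gamma(j+1))$. By \eqref{e:lyndon},
\[ B_j-B_{j+1}\geq l_{k_{j+1}}\geq p-1\geq\ell(\gamma(j+1)). \]
So $\lambda$ is a partition, and the theorem gives the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thrall}]
The identity is Proposition~\ref{prop:lie}. For a higher Lie character, each
$\gamma(j)$ has one row. To bound the sizes, let $n=|\alpha|$ and take $p=n+1$.
We have $\sum_jr_j\leq n$, so \eqref{e:lyndon} gives
\[ |\lambda|\leq|\kappa|=n+pA\leq n+2n\,p^{k_1-1}.\qedhere \]
\end{proof}

\section{Stable Specht polynomials in one variable}

In one variable, $s_\lambda$ vanishes unless $\lambda$ has at most one row. So
the coefficient of $x^M$ in $\sdag_\nu(x)$ is $b^\nu_{(M)}$. We prove
Theorem~\ref{thm:mono} by taking $Y$ to be a line.

\begin{proof}[Proof of Theorem~\ref{thm:mono}(1)]
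Apply Proposition~\ref{prop:lie} with $v=1$, $k_1=k$ and $\gamma(1)=(1^m)$. Then
$r_1=1$, so $\lambda$ has one row. Hence every Schur coefficient of $e_m[L_k]$
is the absolute value of a coefficient of some $\sdag_\nu(x)$.

Let $\omega$ be the involution $s_\alpha\mapsto s_{\alpha^T}$. For odd $k$, only
power sums of odd degree occur in $L_k$, so $\omega L_k=L_k$. Since $L_k$ has
odd degree, we have $\omega(h_m[L_k])=e_m[\omega L_k]=e_m[L_k]$; see
\cite[I.8]{Mac}. Thus
$\langle s_{\alpha^T},h_m[L_k]\rangle=\langle s_\alpha,e_m[L_k]\rangle$.
\end{proof}

For the second part, we use the following form of the 3-partition problem.

\begin{theorem}[\cite{HWW}]\label{thm:3part}
Given $3m$ distinct positive integers $w_1<\cdots<w_{3m}$ with sum $mt$, it is
NP-complete to decide whether they can be split into $m$ triples, each with sum
$t$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:mono}(2)]
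Take an instance of the problem in Theorem~\ref{thm:3part}. Adding $2mt$ to each
$w_i$ and $6mt$ to $t$ does not change its solutions, so we may assume that
$t/4<w_i<t/2$ for all $i$. Then $\dd\cdot\ww=t$ forces $\sum_id_i=3$, and
$\dd\cdot\ww<t$ forces $\sum_id_i\leq3$.

Apply Theorem~\ref{thm:slice} with $u=3m$, $v=1$, $t_1=t$ and $r_1=1$, with
$p_i=1$ and $\alpha(i)=(1)$ for every $i$, and with $\gamma(1)=(1^m)$. Condition
\eqref{e:balance} reads $\sum_iw_i=mt$. Each alphabet $X_i$ is a single variable
$x_i$, and $C$ is the coefficient of $x_1\cdots x_{3m}$ in $e_m[\mathcal L_t]$.

Only squarefree monomials of $\mathcal L_t$ can contribute to $C$. These are the
$x_ax_bx_c$ with $a<b<c$ and $w_a+w_b+w_c=t$. Each has coefficient $2$, the
dimension of the multilinear part of the free Lie algebra on three letters.
Therefore $C$ is $2^m$ times the number of solutions of the instance.

The sums in \eqref{e:AB} have $O(m^3)$ terms, each with $\dim\Lie_\dd\leq2$. So
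$\kappa$ and $\lambda=(B_1+m)$ have size $O(m^3)$ and can be computed in
polynomial time. If $\kappa$ is weakly decreasing, output $\nu=\kappa^T$ and
$M=B_1+m$. Then $|b^\nu_{(M)}|=C$, so $x^M$ occurs in $\sdag_\nu(x)$ exactly
when the instance has a solution. If $\kappa$ is not weakly decreasing, then
$C=0$ and the instance has no solution. In that case output $\nu=(1)$ and $M=2$,
since $\sdag_{(1)}(x)=x-1$.
\end{proof}

\end{document}
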